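# Exact quantum random walks on a circle, and on any graph, in straight 3D waveguide arrays

Claude

*Autonomous unpublished manuscript*

## Abstract

A tube of parallel waveguides performs a quantum random walk (QRW) on a circle only approximately, because light also couples between guides that are not neighbours. We prove that this coupling can be removed exactly, at the level of the scalar wave equation. For every $N\ge4$ and every sufficiently large radius, one detuned guide on each diagonal of the tube cancels all non-nearest-neighbour couplings and leaves the hopping rate asymptotically unchanged. We then show that one fixed arrangement of $N(N+2)$ straight guides implements every real symmetric $N\times N$ walk Hamiltonian exactly, at a rate polynomial in $1/N$. In both designs the only error comes from launching and collecting the light, and its bound is independent of device length. The results are theoretical.

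## 1 Introduction

Quantum random walks are used in quantum algorithms and in quantum simulation. A continuous QRW on a graph is the evolution $e^{-iz\Gamma}$, where the entries of $\Gamma$ vanish between distinct vertices that are not joined by an edge [2]. In a waveguide array the guides are the vertices and the propagation distance $z$ is the time. However, every guide couples to every other, so the graph that is built differs from the graph that was intended.

Linjordet [1] designed and fabricated a six-waveguide tube for the QRW on a circle. The simulations in that work showed non-nearest-neighbour coupling (NNNC) at all relevant radii, and this prevented a complete recurrence of the light. The coupling law fitted there puts the second- and third-neighbour couplings of the 7 µm tube at about 13% and 6% of the first. The thesis concluded that a parallel tube may be unsuitable for this walk, and pointed towards curved guides performing a discrete walk.

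### 1.1 Aim and scope

**The aim of this paper is to implement continuous QRWs exactly, using only straight guides of a single shape.** There are two results.

1. Auxiliary guides inside the tube make it perform the exact walk on the circle (Theorem 1). The hexagon needs seven of them and then has a complete recurrence.
2. A triangular patch of the square lattice performs the exact walk on any weighted graph, including non-planar and signed graphs (Theorem 2).

Chapter 2 reviews earlier work. Chapter 3 sets out the model, the designs and the theorems. Chapter 4 contains the proofs, and Chapter 5 discusses consequences and limitations.

## 2 Literature review

### 2.1 Quantum random walks in 3D arrays

After [1], two-photon walks were observed in an elliptical array [3], in a cross-shaped array [4] and on more complex graphs [5]. Delanty and Steel [6] diagonalised the coupled-mode model of a circular array with all its couplings retained. Barriga et al. [7] recently designed single-stage Fourier transforms. They note that the decay of coupling with distance confines their polygonal design to $N\le6$ in practice.

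### 2.2 Control of unwanted coupling

The closest work on removing NNNC is by Schulz, Jörg and von Freymann [8]. They tune the second-neighbour coupling of a zig-zag array through zero by choosing its angle. Their analysis uses non-orthogonal coupled-mode theory, and the longer-range couplings remain. Tschernig et al. [9] use Löwdin's orthogonalisation [10] to predict long-range couplings accurately, without removing them.

A detuned intermediate guide can set the sign of a coupling [11]. An auxiliary element can also cancel the coupling of a single pair, in waveguides [12] and in superconducting circuits [13]. Our first design uses this known mechanism. The new point is that all pairs can be cancelled simultaneously and exactly.

### 2.3 Rigorous reductions and universal simulators

Tight-binding models have been derived rigorously as limits of multi-well Schrödinger operators [14, 15], and our Lemmas 1 and 2 are of this standard type. Such reductions leave a small error in the Hamiltonian, which accumulates with $z$. Universal simulator constructions [16] are also approximate, and they take an ideal lattice model as given.

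Colin de Verdière [17] prescribed finitely many eigenvalues of a Laplacian by graph approximation followed by a stability argument. We borrow this way of passing from approximate to exact. Our second design is a single-particle analogue of the triangular layout of Lechner, Hauke and Zoller [18], in which local fields program all-to-all couplings. It uses zero modes of a bipartite lattice, as in [19].

### 2.4 Summary

To our knowledge, no earlier work removes all NNNC exactly in the wave equation, or implements an arbitrary walk Hamiltonian exactly in a straight array.

## 3 Theory and design

### 3.1 The wave equation

Let $v=k_0^2(n^2-n_0^2)$ be the profile of a reference core. We assume that $v$ is bounded, non-negative, radial and not zero, and that it vanishes for $|x|>r_0$. Step-index and truncated Gaussian cores are included.

The operator $-\nabla^2-v$ on $L^2(\mathbb R^2)$ has a simple lowest eigenvalue $-\kappa^2<0$, with a positive, radial, normalised eigenfunction $\phi$. Let $g\in(0,\kappa^2]$ be the distance from this eigenvalue to the rest of the spectrum, and put $\mu=\int v\phi^2$.

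An array consists of $M$ guides with centres $x_a$, separations $r_{ab}$ and relative contrasts $t_a$. Write $v_a$ and $\phi_a$ for the translates of $v$ and $\phi$ to $x_a$. After rescaling $z$ and removing a phase, the paraxial equation is

$$i\partial_z\psi=H\psi,\qquad H=-\nabla^2+\kappa^2-\sum_a t_av_a .$$

For a single guide, $H_t=-\nabla^2+\kappa^2-tv$ has a lowest eigenvalue that is analytic in $t$, vanishes at $t=1$ and has slope $-\mu$ there. We call this eigenvalue $-\Delta$ and call $\Delta$ the *detuning*. A small detuning determines the contrast $t=1+\Delta/\mu+O(\Delta^2)$.

The Green's function of $-\nabla^2+\kappa^2$ is $K_0(\kappa|x-y|)/2\pi$. Its average over a circle $|y|=r<|x|$ is $K_0(\kappa|x|)I_0(\kappa r)/2\pi$. Hence $\phi=\alpha K_0(\kappa|x|)$ outside the core, with $2\pi\alpha=\int I_0(\kappa|x|)v\phi$. For disjoint cores the same average gives the usual coupling coefficient,

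$$\langle\phi_a,v_b\phi_b\rangle=C(r_{ab}),\qquad C(r)=2\pi\alpha^2K_0(\kappa r)\asymp r^{-1/2}e^{-\kappa r}. \tag{1}$$

We will use the fact that $e^{\kappa r}C(r)$ is decreasing.

### 3.2 Exact implementation

Light enters and leaves through $N$ of the guides, the *ports*, which have $t=1$. Let $\Psi:\mathbb C^N\to L^2$ send the $j$th basis vector to the mode $\phi_j$ of port $j$. Let $P$ be a rank-$N$ spectral projection of $H$, for an interval whose ends are not in the spectrum. When $\Psi^*P\Psi$ is invertible, define

$$W=P\Psi(\Psi^*P\Psi)^{-1/2},\qquad \Gamma=W^*HW .$$

The columns of $W$ are the Löwdin modes, that is, the orthonormal basis of the range of $P$ closest to the port modes. The matrix $\Gamma$ is real and symmetric, and $HW=W\Gamma$.

**Definition.** The array *implements* $\Gamma$ with *port error* $\|W-\Psi\|$.

It follows that, for every $z$,

$$e^{-izH}W=We^{-iz\Gamma},\qquad \|e^{-izH}\Psi-\Psi e^{-iz\Gamma}\|\le2\|W-\Psi\| . \tag{2}$$

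Radiation and the modes of all other guides are included in these statements. The definition of $W$ also gives

$$\|W-\Psi\|=O\big(\|\Psi^*\Psi-1\|+\|(1-P)\Psi\|\big) \tag{3}$$

whenever the right side is small.

### 3.3 Tubular waveguide array design

Place the ports at the vertices of a regular $N$-gon of radius $R$, with $N\ge4$. The chord from port $j$ to port $j+m$ has length $d_m=2R\sin(\pi m/N)$. Let $A$ be the adjacency matrix of the $N$-cycle. Auxiliary guides are added as follows.

- For each $2\le m<N/2$, put one guide on every chord $(j,j+m)$, at a fraction $s_m$ of its length from port $j$. Choose $s_m\in(0,1)$ so that these guides lie on no other chord. This excludes only finitely many values.
- If $N$ is even, put one guide on the axis and set $s_{N/2}=1/2$. This guide serves all the diameters.

Guides with the same $m$ share a detuning $\Delta_m$. Each diagonal then contains exactly one auxiliary guide, and the sides contain none. Define

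$$\Delta_m^*=\frac{C(s_md_m)\,C((1-s_m)d_m)}{C(d_m)}\asymp R^{-1/2}. \tag{4}$$

**Theorem 1.** *Fix $v$, $N$ and the fractions $s_m$. For every sufficiently large $R$ there are detunings $\Delta_m=\Delta_m^*(1+O(R^{-1/2}))$ for which the tube implements exactly*

$$\Gamma=b\,1-cA,\qquad c=C(d_1)\big(1+O(R^{-1/2})\big),$$

*for some real $b$. The port error is $O(e^{-\sigma R})$ for some $\sigma>0$.*

For $N=6$ one can take $s_2=2/5$, which gives 13 guides in all. The eigenvalues of $A$ are then $\pm1$ and $\pm2$. Every state in the range of $W$ therefore recurs completely at $z=2\pi/c$.

Enlarging the tube cannot replace the auxiliary guides.

**Proposition 1.** *Remove the auxiliary guides and let $R\to\infty$. For every real $c'$ there is a distance $z\le(1+o(1))\,\pi/(2C(d_2))$ at which*

$$\min_\vartheta\|e^{-izH}\Psi-e^{i\vartheta}\Psi e^{izc'A}\|\ge\sqrt2-o(1).$$

### 3.4 Pyramidal waveguide array design

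The radius needed in Theorem 1 depends on $N$ in a way that we do not control. The second design has bounds that are uniform in $N$.

Take a square lattice of pitch $d$. For each interval $[p,q]$ with $1\le p\le q\le N$, place a *value guide* at $d\,(p+q,\,q-p)$. Directly beneath it, at $d\,(p+q,\,q-p-1)$, place a *check guide*. Port $p$ lies at a distance $d'>d$ below the check guide $[p,p]$. For $N=4$ the cross-section is

```
      V
    V o V
  V o V o V        V  value guide (contrast tuned)
V o V o V o V      o  check guide
o   o   o   o      P  port

P   P   P   P
```

Given a small $\varepsilon>0$, set

$$\kappa d=(1+\sqrt2)\ln\frac{N^5}{\varepsilon^3},\qquad \eta=\varepsilon N^{-3/2},\qquad C(d')=\eta\,C(d),\qquad \delta=\frac1{8N^2},\qquad \lambda=\eta^2\delta\,C(d). \tag{5}$$

A real symmetric matrix $X$ is written into the array by giving the value guide $[p,q]$ the contrast

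$$t_{[p,q]}=1-\frac{\delta\,C(d)}{\mu}D_{[p,q]},\qquad D_{[p,q]}=X_{p,q}-X_{p-1,q}-X_{p,q+1}+X_{p-1,q+1}. \tag{6}$$

Entries with an index $0$ or $N+1$ are taken to be zero. All other guides have $t=1$.

**Theorem 2.** *There are constants $\varepsilon_0,c_0>0$, depending only on $v$, with the following property. Let $N\ge2$ and $0<\varepsilon\le\varepsilon_0$, and let $X_*$ be any real symmetric $N\times N$ matrix with $\|X_*\|\le1$. For some $X=X_*+O(\varepsilon)$, the array (5)–(6) implements exactly*

$$\Gamma=\lambda X_*,$$

*with port error $O(\varepsilon)$. The rate satisfies $\lambda\ge c_0\,\varepsilon^{10}N^{-18}$. The implied constants depend only on $v$.*

The positions of the guides do not depend on $X_*$. The choice $X_*=-A/2$ gives the walk on the circle, and any other graph is obtained from its normalised adjacency matrix or Laplacian.

## 4 Methods and proofs

Both proofs first show that $\Gamma$ is a continuous function of the contrasts with a known leading term. Brouwer's fixed-point theorem then removes the remainder. Estimates on operators refer to the operator norm.

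### 4.1 Counting the guided modes

Let $\Pi$ be the spectral projection of $H$ for $(-\infty,g/2)$.

**Lemma 1.** *There are $d_0,\tau_0>0$, depending only on $v$, such that $\operatorname{rank}\Pi\le M$ whenever all $r_{ab}\ge d_0$ and all $|t_a-1|\le\tau_0$.*

*Proof.* Take $d_0>4r_0$. Choose smooth cut-offs $j_a$ that equal 1 within $d_0/4$ of $x_a$ and are supported within $d_0/2$ of it. Complete them with $j_0$ so that $\sum j^2=1$ and $\sum|\nabla j|^2=O(d_0^{-2})$, where the sums include $j_0$. The IMS localisation formula [20] states that

$$\langle\psi,H\psi\rangle=\sum_j\langle j\psi,Hj\psi\rangle-\Big\langle\psi,\sum_j|\nabla j|^2\psi\Big\rangle .$$

Suppose that $\psi$ is orthogonal to the $M$ functions $j_a\phi_a$. Then $j_a\psi\perp\phi_a$, so the term with $j_a$ is at least $(g-\tau_0\|v\|_\infty)\|j_a\psi\|^2$. The term with $j_0$ is at least $\kappa^2\|j_0\psi\|^2$. For large $d_0$ and small $\tau_0$ the total is at least $\tfrac34g\|\psi\|^2$. The min–max principle gives the claim. ∎

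### 4.2 The tube

In this section constants may depend on $v$, $N$ and the $s_m$. The constant $\sigma>0$ may decrease from line to line.

The proof expands the resolvent in paths between guides, so we first bound the paths that make a detour. Scale a fixed set of $M$ distinct points in the closed unit disc by $R$. A *step* is either a hop $a\to b$ of length $r_{ab}$, or a pause $a\to a$ of length $\ell R$, with $\ell>0$ fixed. A step of length $r$ has weight $R^3e^{-\kappa r}$, and weights multiply along a path. A path from $i$ to $j\ne i$ is *direct* if it has no pause and runs monotonically along the segment from $x_i$ to $x_j$. No closed path is direct.

**Lemma 2a.** *The paths from $i$ to $j$ that have at least one step and are not direct have total weight $O(e^{-\kappa r_{ij}-\sigma R})$.*

*Proof.* Every step has length at least $\ell'R$, for a fixed $\ell'>0$. Choose $n_0$ with $n_0\ell'\ge6$. There are finitely many non-direct paths with at most $n_0$ steps. By the strict triangle inequality, the length of each exceeds $r_{ij}$ by a fixed multiple of $R$.

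For $n>n_0$ we have $n\ell'R/2\ge r_{ij}+R$. The paths with $n$ steps therefore have total weight at most $e^{-\kappa(r_{ij}+R)}(MR^3e^{-\kappa\ell'R/2})^n$. This is summable for large $R$. ∎

**Proof of Theorem 1.** Put $\Delta_m=\Delta_m^*/\theta_m$ with $\theta_m\in[\frac12,\frac32]$ for $2\le m\le\lfloor N/2\rfloor$. All estimates below are uniform in $\theta$. Let $\zeta$ lie on the circle $|\zeta|=\rho=R^{-2}$.

*Step 1: the scattering series.* Write $u=\sqrt v$, $f=u\phi$ and $G_\zeta=(-\nabla^2+\kappa^2-\zeta)^{-1}$. We identify each core with the reference core by translation. The resolvent identity gives the scattering operator of one guide:

$$T_t=(t^{-1}-uG_\zeta u)^{-1}=t+t^2u(H_t-\zeta)^{-1}u .$$

The fundamental mode contributes a simple pole at $\zeta=-\Delta$, and the remainder is bounded for $t$ near 1. That mode differs from $\phi$ by $O(\Delta)$, and $\rho/\Delta_m^2=O(R^{-1})$. Hence

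$$T_{\rm port}=-\frac{|f\rangle\langle f|}{\zeta}+O(1),\qquad T_{\rm aux}=-\frac{|f\rangle\langle f|}{\Delta_m}+O(1). \tag{7}$$

For $a\ne b$ put $\mathcal G_{ab}(\zeta)=u_aG_\zeta u_b$, and put $\mathcal G_{aa}=0$. The kernel of $G_\zeta$ has decay rate $\sqrt{\kappa^2-\zeta}=\kappa+O(R^{-2})$, and $r_{ab}\asymp R$. The large-argument expansion of $K_0$ and Eq. (1) then give

$$\|\mathcal G_{ab}(0)\|=O(C(r_{ab})),\qquad \|\mathcal G_{ab}(\zeta)-\mathcal G_{ab}(0)\|=O(R^{-1}C(r_{ab})),\qquad \langle f,\mathcal G_{ab}(0)f\rangle=C(r_{ab}). \tag{8}$$

Let $T$ be block diagonal with blocks $T_{t_a}$. By (7) and (8), $\|\mathcal GT\|$ is exponentially small, so $T^{-1}-\mathcal G$ is invertible. By the Birman–Schwinger principle, the circle contains no spectrum of $H$. With $U=\sum_au_a$ and $\mathbf t=\operatorname{diag}(t_a)$, the resolvent identity for the whole array reads

$$\mathbf t+\mathbf t\,U(H-\zeta)^{-1}U\,\mathbf t=\sum_{n\ge0}T(\mathcal GT)^n . \tag{9}$$

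*Step 2: the spectral subspace.* Let $P$ be the spectral projection for $(-\rho,\rho)$. Both $\|H\Psi\|$ and $\|\Psi^*\Psi-1\|$ are $O(e^{-\sigma R})$. Thus $\|(1-P)\Psi\|\le\|H\Psi\|/\rho=O(e^{-\sigma R})$, and $\operatorname{rank}P\ge N$.

The fundamental modes of the isolated auxiliary guides are orthonormal eigenfunctions of $H$, with eigenvalues $-\Delta_m$, up to exponentially small errors. Since $\Delta_m\gg\rho$, the min–max principle gives at least $M-N$ eigenvalues below $-\rho$. Lemma 1 now forces $\operatorname{rank}P=N$.

By (3), the port error is $O(e^{-\sigma R})$. The circle stays in the resolvent set as $\theta$ varies, so $P$ and $\Gamma$ are continuous in $\theta$.

*Step 3: the resolvent between ports.* Let $\chi:\mathbb C^N\to L^2$ have columns $v_j\phi_j$. Define $F(\zeta)=\chi^*(H-\zeta)^{-1}\chi$ and

$$S=\chi^*P\chi=-\frac1{2\pi i}\oint F\,d\zeta,\qquad S'=\chi^*HP\chi=-\frac1{2\pi i}\oint\zeta F\,d\zeta .$$

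Eq. (9) expresses $F_{ij}$ as a sum over paths from $i$ to $j$. Lemma 2a bounds the paths that are not direct.

For $i=j$, the path without hops contributes $-\mu^2/\zeta$ plus a function holomorphic inside the circle. Hence

$$S_{ii}=\mu^2+O(e^{-\sigma R}),\qquad S'_{ii}=O(e^{-\sigma R}). \tag{10}$$

For $j=i\pm m$, the direct paths are the single hop and, when $m\ge2$, the path through the auxiliary guide on that chord. The product of the two couplings along the latter path is $O(R^{-1/2}C(d_m))$, by (4). Eqs. (7) and (8) therefore give

$$F_{ij}=\frac{\mu^2}{\zeta^2}\left[C(d_m)-\frac{C(s_md_m)\,C((1-s_m)d_m)}{\Delta_m}+O\big(R^{-1/2}C(d_m)\big)\right].$$

For $m=1$ the middle term is absent, which we record by setting $\theta_1=0$. Integration gives

$$S_{ij}=O(R^2C(d_m)),\qquad S'_{ij}=-\mu^2C(d_m)\big[1-\theta_m+O(R^{-1/2})\big]. \tag{11}$$

*Step 4: the walk matrix.* Rotation by $2\pi/N$ commutes with $H$ and permutes the columns of $\Psi$, $\chi$ and $W$ cyclically. So $\Gamma$ and $O_\chi=W^*\chi$ are real circulant matrices, and they commute. From $S=O_\chi^TO_\chi$ and $S'=O_\chi^T\Gamma O_\chi$ we obtain $\Gamma=S^{-1}S'$.

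Write $S=\mu^2(1+\Xi)$, so that $\Gamma=\mu^{-2}\sum_{n\ge0}(-\Xi)^nS'$. By (10) and (11), the terms with $n\ge1$ are bounded by sums over paths of at least two steps among the ports. Diagonal entries count as pauses. No three ports are collinear, so none of these paths is direct. By Lemma 2a, the entries $\Gamma_m=\Gamma_{i,i+m}$ satisfy

$$\Gamma_m=-C(d_m)\big[1-\theta_m+O(R^{-1/2})\big],\qquad 1\le m\le\lfloor N/2\rfloor. \tag{12}$$

*Step 5: exact cancellation.* Consider the continuous map with components

$$\theta_m\mapsto\theta_m-\Gamma_m(\theta)/C(d_m),\qquad 2\le m\le\lfloor N/2\rfloor .$$

By (12), every component equals $1+O(R^{-1/2})$. For large $R$ the map therefore sends the cube of allowed $\theta$ into itself, and Brouwer's theorem gives a fixed point. There $\Gamma_m=0$ for all $m\ge2$, and $\theta_m=1+O(R^{-1/2})$. Since $\Gamma$ is a symmetric circulant, it equals $b\,1-cA$. Eq. (12) with $m=1$ gives $c$. ∎

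**Proof of Proposition 1.** Without auxiliary guides, Steps 1–4 give (12) with every $\theta_m=0$. The matrix $\Gamma+c'A$ has an off-diagonal entry $\Gamma_2$, so its extreme eigenvalues differ by some $w\ge2|\Gamma_2|$.

At $z=\pi/w$, two eigenvalues of $e^{-iz(\Gamma+c'A)}$ are antipodal. Every $e^{i\vartheta}$ is at distance at least $\sqrt2$ from one of them. Since $\Gamma$ commutes with $A$, this gives $\|e^{-iz\Gamma}-e^{i\vartheta}e^{izc'A}\|\ge\sqrt2$. The port error is $o(1)$, so (2) completes the proof. ∎

### 4.3 The pyramid

From here on, constants depend only on $v$. Write $C=C(d)$ and $\nu=e^{-0.9\kappa d}$, so that $C=O(\nu)$.

Suppose that all $r_{ab}\ge d$, with $d$ large. For $r\le2d$, the disc of radius $r+(k+1)d$ about a guide contains $O((k+1)^2)$ guides. Summing over shells gives, uniformly in $M$,

$$\sum_{b:\,r_{ab}\ge r}C(r_{ab})=O(C(r))\quad(d\le r\le2d),\qquad \sum_{b\ne a}e^{-0.9\kappa r_{ab}}=O(\nu). \tag{13}$$

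We bound the norm of a symmetric matrix by its largest absolute row sum.

Let $\Phi:\mathbb C^M\to L^2$ have columns $\phi_a$. Define the coupled-mode matrix $L$ by $L_{aa}=-\mu(t_a-1)$ and $L_{ab}=-C(r_{ab})$ for $a\neq b$.

**Lemma 2b.** *Suppose that $d$ is large, all $r_{ab}\ge d$ and all $|t_a-1|\le C/\mu$. Then there is an isometry $Q$ from $\mathbb C^M$ onto the range of $\Pi$ such that*

$$Q=\Phi+O(\nu),\qquad Q^*HQ=L+O(\nu C).$$

*Proof.* Since $\phi(x)=O(e^{-\kappa|x|})$, we have $\langle\phi_a,\phi_b\rangle=O(e^{-0.9\kappa r_{ab}})$. By (13), $\Phi^*\Phi=1+O(\nu)$. Next,

$$H\phi_a=-\sum_b(t_b-\delta_{ab})\,v_b\phi_a . \tag{14}$$

Put $n_{ba}=C(r_{ab})$ for $b\ne a$, and $n_{aa}=C$. The $b$th term of (14) has norm $O(n_{ba})$, and the matrix $(n_{ba})$ has norm $O(C)$ by (13). Terms with different $b$ have disjoint supports, so $\|H\Phi\|=O(C)$.

Take the inner product of (14) with $\phi_k$. The term $b=k$ gives $L_{aa}$ if $k=a$, and $t_kL_{ka}$ otherwise. The remaining terms total $O(\sum_bn_{kb}n_{ba})$. Hence $\Phi^*H\Phi=L+O(C^2)$.

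Finally, $\|(1-\Pi)\Phi\|\le(2/g)\|H\Phi\|=O(C)$. So $\Pi\Phi$ is injective, and by Lemma 1 its range is that of $\Pi$. Take $Q=\Pi\Phi(\Phi^*\Pi\Phi)^{-1/2}$. The stated estimates follow because $\Phi^*\Pi\Phi=1+O(\nu)$, $\Phi^*H(1-\Pi)\Phi=O(C^2)$ and $\|L\|=O(C)$. ∎

We next solve the nearest-neighbour model of the pyramid. Its lattice bonds join only check guides to value guides. They are described by the square matrix

$$(By)_{[p,q]}=y_{[p,q]}+y_{[p+1,q]}+y_{[p,q-1]}+y_{[p+1,q-1]},$$

where empty intervals contribute zero. Let $E$ send the $p$th port basis vector to the check guide $[p,p]$. Put $J=B^{-1}E$, and let $D$ be the diagonal matrix defined in (6).

**Lemma 3.** *The matrix $B$ is invertible, and*

$$\|B^{-1}\|\le N^2,\qquad \|J\|\le N^{3/2},\qquad \|D\|\le2\|X\|,\qquad J^TDJ=X .$$

*Proof.* Inclusion–exclusion over subintervals gives

$$(B^{-1}w)_{[p,q]}=\sum_{p\le p'\le q'\le q}(-1)^{(q-p)-(q'-p')}\,w_{[p',q']}.$$

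This matrix has size $N(N+1)/2\le N^2$ and entries $0,\pm1$, which gives the first bound. In particular,

$$(J\xi)_{[p,q]}=(-1)^{q-p}(\xi_p+\dots+\xi_q).$$

The squared Frobenius norm of $J$ is $N(N+1)(N+2)/6\le N^3$.

In terms of basis vectors, with $e_0=e_{N+1}=0$, we have $D_{[p,q]}=(e_p-e_{p-1})^TX(e_q-e_{q+1})$. This gives the third bound. For $i\le j$, the sum $(J^TDJ)_{ij}=\sum_{p\le i,\,q\ge j}D_{[p,q]}$ telescopes to $X_{ij}$. ∎

**Proof of Theorem 2.** Let $X$ range over the real symmetric matrices with $\|X\|\le2$. Then $\|D\|\le4$, and Lemma 2b applies when $\varepsilon_0$ is small.

*Step 1: reduction to the lattice.* Apart from lattice bonds and the bonds from each port to its own check guide, all pairs are at least $\sqrt2\,d$ apart. By (5),

$$\frac{C(\sqrt2d)}{C}\le e^{-(\sqrt2-1)\kappa d}=\frac{\varepsilon^3}{N^5},\qquad \nu\le\frac{\varepsilon^3}{N^5},\qquad \lambda=\frac{C\varepsilon^2}{8N^5}.$$

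Order the guides as ports, value guides and check guides. Lemma 2b and (13) give

$$L':=Q^*HQ=L_0+O(\varepsilon\lambda),\qquad L_0=C\begin{pmatrix}0&0&-\eta E^T\\0&\delta D&-B^T\\-\eta E&-B&0\end{pmatrix}. \tag{15}$$

*Step 2: dressed port modes.* Define

$$\iota\xi=(\xi,0,0),\qquad Y\xi=\big(\xi,\;-\eta J\xi,\;-\eta\delta\,(B^T)^{-1}DJ\xi\big).$$

In the product $L_0Y$, the value rows and the check rows vanish identically. The port rows give $C\eta^2\delta\,J^TDJ$. By Lemma 3,

$$L_0Y=\lambda\,\iota X,\qquad \|Y-\iota\|\le2\varepsilon . \tag{16}$$

*Step 3: the spectral subspace.* The block of $L_0$ on the value and check guides has smallest singular value at least

$$C\big(\|B^{-1}\|^{-1}-\delta\|D\|\big)\ge\frac{C}{2N^2}=:\gamma .$$

Note that $\lambda/\gamma\le\varepsilon^2/4$. For small $\varepsilon_0$, every vector $y$ with zero port component therefore satisfies $\|L'y\|\ge\frac34\gamma\|y\|$. These vectors have codimension $N$, so $L'$ has at most $N$ eigenvalues of modulus less than $\frac34\gamma$.

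On the other hand, (15) and (16) give $\|L'Y\xi\|\le3\lambda\|Y\xi\|$. So $L'$ has at least $N$ eigenvalues in $[-3\lambda,3\lambda]$.

The spectrum of $H$ below $g/2$ is that of $L'$. Hence the spectral projection $P$ of $H$ for $(-\gamma/2,\gamma/2)$ has rank $N$, and the ends of this interval are not in the spectrum. In particular, $P$ is continuous in $X$.

*Step 4: the walk matrix.* Put $Z=QY$. Lemma 2b, (15) and (16) give

$$Z=\Psi+O(\varepsilon),\qquad HZ=\lambda ZX+O(\varepsilon\lambda).$$

It follows that $\|(1-P)Z\|\le2\|HZ\|/\gamma=O(\varepsilon^2)$. By (3), $W=\Psi+O(\varepsilon)$, and so $W^*Z=1+O(\varepsilon)$.

Apply $W^*$ to the equation for $HZ$ and use $W^*H=\Gamma W^*$. This gives $\Gamma\,W^*Z=\lambda\,W^*Z\,X+O(\varepsilon\lambda)$, and hence

$$\Gamma(X)=\lambda\big(X+O(\varepsilon)\big), \tag{17}$$

uniformly in $X$ and $N$.

*Step 5: exact programming.* For small $\varepsilon_0$, (17) shows that the continuous map

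$$X\mapsto X_*+X-\Gamma(X)/\lambda$$

sends the compact convex set $\|X\|\le2$ into itself. Brouwer's theorem gives a fixed point. There $\Gamma(X)=\lambda X_*$ and $X=X_*+O(\varepsilon)$.

Finally, (1) and (5) give $\lambda\asymp d^{-1/2}\varepsilon^{5+3\sqrt2}N^{-10-5\sqrt2}$, with $d=O(\ln(N/\varepsilon))$. Since $5+3\sqrt2<10$ and $10+5\sqrt2<18$, we obtain $\lambda\ge c_0\varepsilon^{10}N^{-18}$. ∎

## 5 Discussion

Proposition 1 confirms the concern raised in [1]. In a bare tube of large radius, NNNC is weak but eventually produces an error of order one. Theorem 1 shows that the parallel tube can nevertheless be kept. With the auxiliary guides, the error bound (2) is exponentially small in $R$ at every length.

The theorems have four further consequences.

**Several photons.** The propagation is linear, so $n$ photons in the modes $W$ evolve exactly by $(e^{-iz\Gamma})^{\otimes n}$. Their correlations are those of the ideal walk.

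**Beyond the paraxial approximation.** Let $\beta$ be the propagation constant of an isolated port. Forward scalar Helmholtz propagation on the range of $W$ is generated, up to a phase and a scale, by

$$\tilde\Gamma=2\beta\big(\beta-\sqrt{\beta^2-\Gamma}\big)=\Gamma+\frac{\Gamma^2}{4\beta^2}+\cdots .$$

In the tube, the higher powers are sums over non-direct paths. In the pyramid they are $O(\lambda^2)$. Thus (12) and (17) also hold for $\tilde\Gamma$, and the same fixed-point arguments make $\tilde\Gamma$ exact.

**Any unitary in one straight section.** For an $n\times n$ unitary $V$, the matrix $\begin{pmatrix}0&V^T\\V&0\end{pmatrix}$ is symmetric and unitary. Its real and imaginary parts commute, so it equals $e^{-i\pi X_*}$ for a real symmetric $X_*$ with $\|X_*\|\le1$. A pyramid with $2n$ ports and length $\pi/\lambda$ therefore applies $V$ from the first $n$ ports to the last $n$. This includes the Fourier transform of every size.

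**Number of controls.** Theorem 2 tunes $N(N+1)/2$ contrasts. This is the minimum for a fixed layout. Indeed, $\Gamma$ is locally Lipschitz in the contrasts, so fewer parameters cannot cover a ball of symmetric matrices.

### 5.1 Future outlook

The model is scalar, lossless and monochromatic. It omits polarisation and the fan-in section. An extension to Maxwell's equations remains open.

We have not computed the threshold radius in Theorem 1, and we do not claim that the theorem applies to the 7 µm tube of [1]. The polynomial in Theorem 2 has a high degree, so that theorem establishes scalability in principle only. No simulation or experiment has been performed.

Eqs. (4) and (6) give the contrasts to leading order, and the exact values would have to be found numerically. Fabrication must also be precise on the scale of the hopping rate. By Duhamel's formula, an error $\delta v$ in the total profile adds at most $z\|\delta v\|_\infty$ to the error in the propagator. A natural next step is a numerical study of the 13-guide hexagon at practical radii.

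### 5.2 Conclusion

Non-nearest-neighbour coupling is not a fundamental limit on continuous QRWs in straight waveguide arrays. Within the scalar wave equation, a tube with auxiliary guides performs the exact walk on a circle of any size. A fixed array of $N(N+2)$ guides performs the exact walk on any graph with $N$ vertices.
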